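\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}

\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}
\calclayout

\begin{document}

\title[The rank conjecture in four variables]{Square-zero upper triangular matrices and the rank conjecture in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{S}ent\"urk and \"Unl\"u studied Carlsson's rank conjecture through graded square-zero upper triangular $N\times N$ matrices in $r$ variables that have rank $N/2$ away from the origin. For $r=2$ they proved that $N\geq 2(\R+\C)$ if the last $\R$ rows and the first $\C$ columns vanish. We prove that $N\geq 2(\R+\C)+2^r-4$ for $2\leq r\leq 4$, in every characteristic. For these $r$ we show that the sizes which occur are exactly the even numbers $N\geq 2^r$, and this answers one of their questions. The bound $N\geq 16$ for $r=4$ needs neither a grading nor minimality: we prove the rank conjecture of Avramov, Buchweitz, and Iyengar over every Cohen--Macaulay local unique factorization domain of dimension four.
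\end{abstract}

\maketitle

\section{Introduction}

Carlsson conjectured that the mod $2$ Betti numbers of a nonempty finite free $(\mathbb{Z}/2\mathbb{Z})^r$-CW-complex add up to at least $2^r$, and in \cite{Carlsson1986} he reduced this to a problem in commutative algebra. Let $k$ be an algebraically closed field and $A=k[y_1,\dots,y_r]$, with the variables in degree $-1$. His problem is the characteristic $2$ case of the following statement.

\begin{conjecture}\label{c1}
A free $DG$-$A$-module with nonzero finite dimensional homology has rank $N\geq 2^r$.
\end{conjecture}

\c{S}ent\"urk and \"Unl\"u \cite{SU} approached it through morphisms from $\mathbb{P}^{r-1}_k$ to varieties of square-zero matrices. Such a morphism is given by an $N\times N$ matrix $\psi$ over $S=k[x_1,\dots,x_r]$, where $N=2n>0$, with these properties:
\begin{itemize}
\item $\psi$ is strictly upper triangular and $\psi^2=0$.
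\item There are integers $m\geq1$ and $d_1\geq\dots\geq d_N$ such that $\psi_{ij}$ is homogeneous of degree $m(d_i-d_j+1)$.
\item $\psi$ has rank $n$ at every point of $k^r-\{0\}$.
\end{itemize}
We call $\psi$ \emph{admissible}. For $\R,\C\geq 1$, we say that it has \emph{type} $(\R,\C)$ if its last $\R$ rows and its first $\C$ columns are zero. Two conjectures are proposed in \cite{SU}. The second implies the first, and the first implies Conjecture \ref{c1}.

\begin{conjecture}\label{c2}
An admissible matrix has size $N\geq 2^r$.
\end{conjecture}

\begin{conjecture}\label{c3}
An admissible matrix of type $(\R,\C)$ has size $N\geq 2^{r-1}(\R+\C)$.
\end{conjecture}

There is also an ungraded version, due to Avramov, Buchweitz, and Iyengar \cite[Conjecture 5.3]{ABI}.

\begin{conjecture}\label{c4}
Let $\psi$ be a square-zero strictly upper triangular $N\times N$ matrix over a noetherian local ring of dimension $r$. If $\ker\psi/\operatorname{im}\psi$ has nonzero finite length, then $N\geq 2^r$.
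\end{conjecture}

Carlsson \cite{Carlsson2} proved Conjecture \ref{c1} for $r\leq3$ in characteristic $2$. In \cite{ABI}, Conjecture \ref{c4} is proved for unique factorization domains of dimension at most $3$, and the bound $N\geq 2r$ of Allday--Puppe \cite{AP} is extended to all local rings containing a field. The main theorem of \cite{SU} is that Conjecture \ref{c3} holds when $N<8$ or $r<3$. \c{S}ent\"urk \cite{Senturk} added the case $N=8$ and observed that Conjecture \ref{c3} fails for $r=3$ and $N=12$. Recently VandeBogert \cite{V} proved Conjectures \ref{c1} and \ref{c2} in characteristic $2$, as well as Conjecture \ref{c4} for regular rings of characteristic $2$. His argument cannot extend to other characteristics, where Iyengar--Walker \cite{IW} found counterexamples for $r\geq8$. In those characteristics, the results above give only $N\geq10$ for admissible matrices in four variables.

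We settle the case of four variables. Our first main result concerns the ungraded problem. The ring need not contain a field, and the matrix may have unit entries.

\begin{theorem}\label{t1}
In the situation of Conjecture \ref{c4}, assume that the ring is a Cohen--Macaulay unique factorization domain and that $r\geq4$. Then $N\geq4r$. In particular, Conjecture \ref{c4} holds for all regular local rings of dimension $4$.
\end{theorem}

Our second main result carries the inequality of \cite{SU} beyond $r=2$.

\begin{theorem}\label{t2}
Let $\psi$ be an admissible matrix of type $(\R,\C)$, in any characteristic. Then
\[
N\geq
\begin{cases}
2(\R+\C)+2^r-4 & \text{if } 2\leq r\leq 4,\\
2(\R+\C)+4r-4 & \text{if } r\geq 4.
\end{cases}
\]
\end{theorem}

It follows that Conjectures \ref{c1} and \ref{c2} hold when $N<20$ or $r<5$. Apart from the trivial case $r=1$, Theorem \ref{t2} contains the main theorems of \cite{SU} and \cite{Senturk}. A short further argument shows that Conjecture \ref{c3} holds for all $N<12$ (Proposition \ref{p10}), so \c{S}ent\"urk's counterexample has the least possible size. We also determine which sizes occur.

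\begin{theorem}\label{t3}
Let $r\leq 4$. An admissible $N\times N$ matrix exists if and only if $N$ is even and $N\geq2^r$.
\end{theorem}

The case $r=3$, $N=10$ gives a positive answer to \cite[Question 2]{SU}.

For a complex of free modules in four variables, the bound $16$ comes from applying the Eagon--Northcott height bound to the first and the last differential. A triangular matrix has no first differential, and we have to produce a substitute. We cut the matrix into two blocks. A depth argument, of the kind used for the class inequality in \cite{ABI}, shows that the homology is a direct summand of the homology of the first block. From that block we extract a presentation with few relations. Both steps use the freeness of reflexive modules of rank one; factoriality plays a similar role in the small cases treated in \cite{ABI} and \cite{SU}. Section \ref{s2} collects the known results that we need, Section \ref{s3} proves the lower bounds, and Section \ref{s4} gives examples and problems.

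\section{Some notes on differential modules}\label{s2}

Let $(Q,\m)$ be a Cohen--Macaulay local unique factorization domain of dimension $r\geq3$. A \emph{differential module} is a module $X$ with an endomorphism $\partial$ of square zero. We use the following notation.
\begin{itemize}
\item $Z(X)=\ker\partial$, $H(X)=Z(X)/\partial X$, $\rho(X)=\rank\partial X$, and $\overline X=X/\m X$.
\item A \emph{flag} is a free differential module $X$ with a basis $e_1,\dots,e_N$ in which $\partial$ is strictly upper triangular. The span of $e_1,\dots,e_a$ is $X_a$.
\item The dual $X^*$ of a flag is a flag, with $(X^*)_a=(X/X_{N-a})^*$.
\item $b_i(P)$ is the $i$th Betti number of a module $P$.
\item The \emph{saturation} of a submodule $L\subseteq X$ is the preimage of the torsion of $X/L$.
\end{itemize}
A saturated submodule of rank one of a free module is reflexive, hence free. Therefore
\begin{equation}\label{free}
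\text{a saturated submodule $L\supseteq X_a$ of a flag $X$ with $\rank L\leq a+1$ is free.}
\end{equation}

An acyclic flag is contractible \cite[Theorem 2.3]{ABI}, so a quasi-isomorphism of flags is a homotopy equivalence. Let $F$ be a flag whose homology has nonzero finite length. Then $F$ is contractible at exactly the primes other than $\m$, so $H(F^*)$ also has nonzero finite length. Over the fraction field we have $Z(F)=\partial F$. Hence $F$ has even rank $N=2n$, and
\begin{equation}\label{count}
\rank Z(F_a)+\rho(F/F_a)=n\quad\text{for all }a.
\end{equation}

We need a theorem of Brown and Erman.

\begin{lemma}[{\cite[Theorem 3.2]{BE}}]\label{lres}
Let $X$ be a finitely generated differential module and $(G_\bullet,\delta)$ a minimal free resolution of $H(X)$. There are a differential $\partial$ on $G=\bigoplus G_i$ with $(\partial-\delta)G_i\subseteq \bigoplus_{j\leq i-2}G_j$ and a quasi-isomorphism $G\to X$.
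\end{lemma}

Here $G_i$ denotes a term of the resolution, and the inclusion of $G_0$ identifies $G_0/\delta G_1$ with $H(G)$.

\begin{lemma}\label{len}
Let $F$ be a flag such that $H=H(F)$ has nonzero finite length. Then $b_1(H)-b_0(H)\geq r-1$. If $r=4$ and equality holds for both $H(F)$ and $H(F^*)$, then $H(F)\cong H(F^*)\cong Q/I$, where $I$ is generated by a regular sequence of length $4$.
\end{lemma}

\begin{proof}
The maximal minors of a minimal presentation of $H$ generate an $\m$-primary ideal. Its height is at most $b_1-b_0+1$ by \cite{EN}, which gives the inequality. In case of equality the Buchsbaum--Rim complex is a minimal free resolution of $H$ \cite[Theorem A2.10]{Eis}. It has length $r$, and $b_2=\binom{b_1}{b_0+1}$. The module $G$ of Lemma \ref{lres} is then a flag homotopy equivalent to $F$. Hence $H(F^*)\cong H(G^*)\cong\operatorname{Ext}^r(H,Q)$, with minimal resolution $G_\bullet^*$. Under the last hypothesis we get $b_1-b_0=b_3-b_4=3$. Thus $6=b_2=\binom{b_0+3}{2}$, so $b_0=1$ and $b_1=4$.
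\end{proof}

Finally we recall how admissible matrices fit in. Such a matrix makes $S^N$ a flag which is split exact away from the origin. The cycle $e_1$ is not a boundary, so the homology is nonzero and finite dimensional. Conversely, let $M$ be a free $DG$-$A$-module of finite rank with nonzero finite dimensional homology. After the unit entries are cancelled, its differential is given in a suitable basis by an admissible matrix with $m=1$ and of size $\dim_kH(M\otimes_Ak)$; see the proof of \cite[Theorem 1]{SU}.

\section{Ranks of square-zero matrices}\label{s3}

\subsection{Splitting off the homology}

The first lemma shortens the filtration of a flag, at the price of using submodules that are not direct summands. For a flag $X$,
\begin{itemize}
\item $X^{(i)}$ is the largest $X_a$ with $\rho(X_a)\leq i$.
\end{itemize}
If $X^{(i)}=X_a\neq X$, then $\partial X_{a+1}$ has rank $i+1$ and lies in $X_a$. The module $\partial X^{(i+1)}$ lies in its saturation. Hence
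\begin{equation}\label{drop}
\partial X^{(i+1)}\subseteq X^{(i)},
\end{equation}
and the image of $\partial X^{(i+2)}$ in $X/X^{(i)}$ has rank at most one.

\begin{lemma}\label{lfilt}
A flag $X$ with $\rho(X)\leq 2t$ has a filtration by free submodules
$0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_t=X$ with $\partial U_j\subseteq U_{j-1}$.
\end{lemma}

\begin{proof}
For $0\leq j\leq t$ let $U_j$ be the saturation of $X^{(2j)}+\partial X^{(2j+2)}$. It is free by \eqref{free}. We have $U_{j-1}\subseteq X^{(2j)}\subseteq U_j$ and $U_t=X$. Moreover $\partial U_j$ lies in the saturation of $\partial X^{(2j)}$, which lies in $U_{j-1}$.
\end{proof}

\begin{proposition}\label{psplit}
Let $F$ be a flag such that $H=H(F)$ has finite length. The map $H(F_a)\to H(F)$ is a split surjection in each of the following cases:
\begin{enumerate}
\item[(i)] For some $b\geq a$ we have $\partial F\subseteq F_b$ and $\rho(F_b/F_a)\leq 2r-6$.
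\item[(ii)] $\rho(F/F_a)\leq 2r-5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B=F/F_a$. By \eqref{drop}, case (ii) follows from case (i) with $F_b/F_a=B^{(2r-6)}$. In case (i), filter $F_b/F_a$ by Lemma \ref{lfilt} with $t=r-3$. Set $U_j=B$ for $j\geq r-2$ and $U_j=0$ for $j<0$. The quotients $L_j=U_j/U_{j-1}$ form a complex. They have projective dimension at most one, and $L_{r-2}$ is free. Comparing depths, we get
\begin{equation}\label{ext}
\operatorname{Ext}^i(H,L_j)=0\quad\text{for } i\leq j+1.
\end{equation}

Take $\varphi\colon G\to F$ as in Lemma \ref{lres}. Say that $\varphi$ has \emph{shift} $s$ if the image of $G_i$ in $B$ lies in $U_{i+s}$ for all $i$. This is so for $s=r-2$. Suppose that $\varphi$ has shift $s\geq-1$. It induces maps $\varphi_i\colon G_i\to L_{i+s}$ with $\partial\varphi_i=\varphi_{i-1}\delta$. We construct maps $h_i\colon G_i\to L_{i+s+1}$, with $h_{-1}=0$, such that
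\[
\varphi_i=\partial h_i+h_{i-1}\delta .
\]
For large $i$ take $h_i=0$. If the equation holds for $i+1$, then $(\varphi_i-\partial h_i)\delta=0$. By \eqref{ext} this cocycle is a coboundary, which gives $h_{i-1}$.

Lift the $h_i$ to a map $h\colon G\to F$. Then $\varphi-\partial h-h\partial$ is a quasi-isomorphism of shift $s-1$. So we may assume that $\varphi$ has shift $-2$. Then $\varphi(G_0\oplus G_1)\subseteq F_a$, and $\varphi$ induces a map $G_0/\delta G_1\to H(F_a)$ whose composite with $H(F_a)\to H(F)$ is an isomorphism.
\end{proof}

\subsection{Flags with few cycles}\label{sfew}

Let $X$ be a flag and $c\geq0$ an integer such that $\partial X_c=0$ and $Z=Z(X)$ has rank at most $c+3$. Let $X_a$ be the largest term of the flag with $\rank Z(X_a)\leq c+1$. We define three submodules of $X$:
\begin{itemize}
\item $U=Z(X_a)$.
\item $X^-=X_{a+1}$, or $X^-=X$ if $X_a=X$.
\item $W$ is the saturation of $X^-+Z$.
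\end{itemize}
The module $U$ is saturated and contains $X_c$, so it is free by \eqref{free}. If $X^-\neq X$, then $Z(X^-)$ has rank $c+2$, so the image of $Z$ in $X/X^-$ has rank at most one. Thus $W$ is free as well. Since $\partial X^-\subseteq U$ and $U$ is saturated, we have $\partial W\subseteq U$.

\begin{proposition}\label{pfew}
Let $\kappa\colon H(X)\to P$ be a split surjection onto a module of finite length. Then the induced map $U/\partial W\to P$ is a split surjection. Consequently
\[
b_0(P)\leq c+1\quad\text{and}\quad b_1(P)-b_0(P)\leq\rank Z-c .
\]
\end{proposition}

\begin{proof}
The surjection $Z/\partial W\to H(X)$ has kernel $\partial X/\partial W\cong X/W$. This module has depth at least $r-1\geq2$, so $\operatorname{Ext}^1(P,X/W)=0$. Hence a section of $\kappa$ lifts to a map $P\to Z/\partial W$. Its image lies in $U/\partial W$, because $Z/U$ is torsion-free. This proves the first claim. It follows that a minimal presentation of $P$ is a direct summand of the free presentation $W/X_c\to U$. The kernel of the former has rank $b_1(P)-b_0(P)$, and the kernel of the latter is $Z/X_c$.
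\end{proof}

Lemma \ref{len} will lead us to the case where $P$ is a complete intersection. Differential modules with such homology are studied in \cite{BV}. We need to know that the beginning of the Koszul complex embeds in $X$, even when $\partial$ has unit entries. For $r=4$ we fix the following notation.
\begin{itemize}
\item $I=(f_1,\dots,f_4)$ is generated by a regular sequence in $\m$.
\item $(K_\bullet,\delta)$ is its Koszul complex, with $\delta\varepsilon_i=f_i$, and $K_{\leq1}=K_0\oplus K_1$.
\item $\Omega=\ker(K_1\to K_0)$.
\end{itemize}
Note that $\Omega$ has rank $3$, that $\Omega\subseteq IK_1$, and that $\Omega\cap\m IK_1=\m\Omega$.

\begin{proposition}\label{pci}
Let $r=4$. Let $X$ be a flag with $\rank Z(X)=4$ and $\rank Z(X_i)\leq3$ whenever $X_i\neq X$. If $\kappa\colon H(X)\to Q/I$ is a split surjection, then there is a morphism of differential modules $j\colon K_{\leq1}\to X$ which is injective modulo $\m$ and satisfies $\kappa(j(1))=1$.
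\end{proposition}

\begin{proof}
Form $U$, $X^-$, and $W$ with $c=1$, and regard $\kappa$ as a map on $Z$. Here $U$ has rank $2$, $Z(X^-)$ has rank $3$, and $W=X^-\oplus Qx$ for some $x\neq0$. Every boundary is a cycle of some $X_i\neq X$, so the hypothesis gives
\begin{equation}\label{bdry}
\partial X\subseteq Z(X^-).
\end{equation}

By Proposition \ref{pfew} there is $p\in U$ with $\kappa(p)=1$ and $Ip\subseteq\partial W$. Complete it to a basis $p,q$ of $U$ with $\kappa(q)=0$. Then $\partial W=Ip\oplus Jq$ for an ideal $J$. Put $j(1)=p$, and choose $j(\varepsilon_i)\in W$ with boundary $f_ip$ and with $e_1$-coordinate zero. Lifting minimal generators of $Jq$ as well, we get a decomposition
\[
W=j(K_1)\oplus W_1\oplus W_2,
\]
where $j$ is injective on $K_1$, the map $\partial\colon W_1\to Jq$ is a minimal free cover, and $\partial W_2=0$. Since $e_1$ is a cycle outside $\m W$, we have $W_2\neq0$. But $Z$ has rank $4$ and $\Omega$ has rank $3$. Therefore $\partial$ is injective on $W_1$, so $J$ is principal, and we may take $W_2=Qe_1$. Thus
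\begin{equation}\label{cyc}
Z=Qe_1\oplus j(\Omega),\qquad j(\Omega)\subseteq IW.
\end{equation}

\noindent\textbf{(i)} \emph{We can choose $p$ congruent to a unit multiple of $e_1$ modulo $\m W$.}

By \eqref{cyc}, $e_2$ is not a cycle. Then $\partial^2e_3=0$ forces $\partial e_3\in Qe_1$. Write $\partial e_i=ug_ie_1$ for $i=2,3$, with $g_2,g_3$ coprime, and put $v=g_3e_2-g_2e_3$. Then $U=Qe_1\oplus Qv$ and $v\in j(\Omega)$. In particular $g_2,g_3\in I$. If $\kappa(v)$ is not a unit, then $\kappa(p)=1$ shows that the coefficient of $e_1$ in $p$ is a unit, and we are done.

Suppose that $\kappa(v)$ is a unit. Let $\pi\colon W\to K_1$ be the projection. Then $\pi(v)$ lies in $\Omega$ but not in $\m\Omega$, so $g_3\pi(e_2)-g_2\pi(e_3)\notin\m IK_1$. Hence $\pi(e_i)\notin\m K_1$ for some $i\in\{2,3\}$. Write $e_1=\lambda p+\lambda'q$. The $p$-coordinate of $\partial e_i$ is
\[
ug_i\lambda=\delta\pi(e_i)\notin\m I,
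\]
so $u$ and $\lambda$ are units. The $q$-coordinates of $\partial e_2$ and $\partial e_3$ now show that $g_2\lambda'$ and $g_3\lambda'$ lie in $J$. As $J$ is principal and $g_2,g_3$ are coprime, $\lambda'\in J$. So $\lambda^{-1}e_1\equiv p$ modulo $\partial W$, and we can start again with $\lambda^{-1}e_1$ in place of $p$.

\noindent\textbf{(ii)} \emph{For such a choice of $p$, the map $j$ is injective modulo $\m$.}

The map $\overline K_{\leq1}\to\overline W$ is injective. Suppose that $j(y)\in\m X$ for some $y\notin\m K_{\leq1}$. Let $\xi\colon W\to Q$ be the coefficient of $x$. Since $X^-$ is a direct summand of $X$, the element $\xi j(y)$ is a unit. Also $\xi(p)=0$. After changing the basis $\varepsilon_i$, and the $f_i$ with it, we may therefore assume that $\xi j(\varepsilon_i)=0$ for $i\leq3$ and $\xi j(\varepsilon_4)=1$. The coefficient of $\varepsilon_4$ in $y$ is then a unit.

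Put $I'=(f_1,f_2,f_3)$, and let $\Omega'$ be the module of syzygies of $f_1,f_2,f_3$. By \eqref{cyc} we have $Z(X^-)=Qe_1\oplus j(\Omega')$. The module $\Omega'/I'\Omega'$ is free over $Q/I'$, so $\kappa$ lifts to a map $\kappa'\colon Z(X^-)\to Q/I'$. By \eqref{bdry} this map is defined on $\partial X$, and it sends $\partial X$ into $I/I'$. Hence $\kappa'(\partial j(y))\in\m\cdot I/I'$. On the other hand $\kappa'(p)$ is a unit, so $\kappa'(\partial j(y))$ is a unit multiple of $f_4$. This is a contradiction.
\end{proof}

\subsection{Proof of the first main result}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $F$ be the flag defined by $\psi$, put $H=H(F)$, and suppose that $N<4r$. Adding contractible flags of rank two, we may assume that $n=2r-1$. Let $a$ be least with $\rank Z(F_a)=4$. Then $a\leq7$, because $\rank Z(F_i)\geq i/2$ for all $i$. By \eqref{count} we have $\rho(F/F_a)=2r-5$. So $H(F_a)\to H$ splits by Proposition \ref{psplit}, and Proposition \ref{pfew} with $c=1$ gives $b_1(H)-b_0(H)\leq3$. The same holds for $F^*$. By Lemma \ref{len}, $r=4$ and $H(F)\cong H(F^*)\cong Q/I$, with $I$ as in Section \ref{sfew}. In particular $N=14$.

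Proposition \ref{pci} gives a morphism $j\colon K_{\leq1}\to F_7$ which is injective modulo $\m$. The quotient $Y=F/j(K_{\leq1})$ is free of rank $9$. It is homotopy equivalent to the cone of $j$, which is a flag. In $H(K_{\leq1})=Q/I\oplus\Omega$ the first summand maps isomorphically onto $H$, so $H(Y)\cong\Omega$. By Lemma \ref{lres}, $Y$ is homotopy equivalent to
\[
G=K_2\oplus K_3\oplus K_4,
\]
whose differential is the truncated Koszul differential plus a map $\eta\colon K_4\to K_2$. Now
\[
11-2\rank\overline\eta=\dim H(\overline G)=\dim H(\overline Y)\leq9 .
\]
Since $K_4$ has rank one, it follows that $\overline\eta\neq0$ and that $\overline Y$ has zero differential.

Apply Proposition \ref{pci} in the same way to $F^*$. It gives a cycle $p'$ of $(F/F_7)^*\subseteq Y^*$ such that $p'\notin\m F^*$ and $Ip'$ consists of boundaries of $(F/F_7)^*$. So $p'$ is a torsion class of $H(Y^*)$ with nonzero image in $H(\overline{Y^*})$.

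We show that $G^*$ has no such class. The boundaries of $G^*$ have no component in $K_2^*$, so neither does a cycle that represents a torsion class. The dual Koszul complex is exact at $K_3^*$, so this cycle is homologous to an element of $K_4^*$. Since $\overline\eta\neq0$, every element of $K_4^*$ becomes a boundary in $\overline{G^*}$. This contradiction completes the proof.
\end{proof}

\subsection{Zero rows and columns and proof of the second main result}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $F=S^N$ be the flag defined by $\psi$, and let $\m=(x_1,\dots,x_r)$. Give $e_i$ the degree $-md_i$. These degrees are nondecreasing, and $\partial$ has degree $m>0$. The dual $F^*$ is admissible of type $(\C,\R)$. Since $\psi$ has rank $n$, we have $\R,\C\leq n$. Put $b=N-\R$ and $\mu=n-\R-\C$. We must show that $\mu\geq0$ for $r=2$, that $\mu\geq2$ for $r=3$, and that $\mu\geq2r-2$ for $r\geq4$.

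\noindent\textbf{(i)} \emph{If $r\geq2$, then $\rho(F_b/F_{\C})=\mu$.}

We have $\partial F\subseteq F_b$, and hence $Z(F)\subseteq F_b$. So $\rho(F_b)=n-\R$, and $\partial y\mapsto y+F_b$ is a well-defined map $\partial F\to F/F_b$ of degree $-m$. Let $i\leq\C$. For large $t$ we have $\m^te_i\subseteq\partial F$. Since $r\geq2$, the restriction of our map to $\m^te_i$ extends to $Se_i$. The image of $e_i$ has smaller degree than every generator of $F/F_b$, so it is zero. Thus $\m^te_i\subseteq\partial F_b$ for all $i\leq\C$, and (i) follows. In particular $\mu\geq0$, which settles the case $r=2$.

From now on $r\geq3$, and we apply the earlier results over $Q=S_{\m}$.

\noindent\textbf{(ii)} \emph{If $a\geq\C$ and $H(F_a)\to H(F)$ is a split surjection over $Q$, then $\rho(F_a)=\C+\rho(F_a/F_{\C})$.}

The $\m$-power torsion of $H(F_a)$ is a graded submodule which maps onto $H(F)$. For $i\leq\C$ we can therefore write $e_i=z+\partial y$, with $y,z$ homogeneous and $z$ a cycle of $F_a$ whose class is torsion. The degree of $y$ is smaller than that of $e_i$, so $y\in F_{\C}$ and $\partial y=0$. Hence $e_i$ is torsion in $H(F_a)$, and (ii) follows.

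\noindent\textbf{(iii)} Put $\beta=1$ if $r=3$ and $\beta=3$ if $r\geq4$. Suppose, contrary to the theorem, that $\mu\leq2r-6+\beta$. Let $a\geq\C$ be least with $\rho(F_b/F_a)\leq2r-6$. We claim that
\begin{equation}\label{cut}
\mu-\rho(F_b/F_a)\leq\beta\quad\text{and}\quad\rho(F_a/F_{\C})\leq2r-6 .
\end{equation}
If $a=\C$, both left sides vanish. Otherwise $\rho(F_b/F_a)=2r-6$ and $\rho(F_b/F_{a-1})=2r-5$, because these two matrices differ by one row and one zero column. This gives the first inequality. Moreover $\psi_{ij}=0$ for $i\geq a\geq j$, so
\[
\rho(F_a/F_{\C})+\rho(F_b/F_{a-1})\leq\rho(F_b/F_{\C})=\mu .
\]
Thus $\rho(F_a/F_{\C})\leq\beta-1\leq2r-6$.

By the choice of $a$ and by \eqref{cut}, Proposition \ref{psplit}(i) applies both to $F_a\subseteq F$ and to $(F/F_a)^*\subseteq F^*$. Statement (ii) for $F^*$ gives $\rho(F/F_a)=\R+\rho(F_b/F_a)$. By \eqref{count} and \eqref{cut},
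\[
\rank Z(F_a)=\C+\mu-\rho(F_b/F_a)\leq\C+\beta .
\]
Proposition \ref{pfew} with $c=\C$ shows that $b_1-b_0\leq\beta$ for $H(F)$. By symmetry the same holds for $H(F^*)$. Lemma \ref{len} now forces $r=4$, and it shows that $H(F)$ and $H(F^*)$ are cyclic. The image of $H(F)\to F/\m F$ contains $e_1,\dots,e_{\C}$, so $\C=1$. Likewise $\R=1$. Then $N=2\mu+4\leq14$, which contradicts Theorem \ref{t1}.
\end{proof}

\begin{proposition}\label{p10}
Conjecture \ref{c3} holds for $N<12$.
\end{proposition}

\begin{proof}
The case $r=1$ follows from $\R,\C\leq n$. By Theorem \ref{t2} and duality, it remains to exclude $r=3$, $N=10$, $\C=2$. Work over $Q=S_{\m}$, and take $X=F_a$ with $\rank Z(X)=4$. Then $\rho(F/X)=1$, so $H=H(F)$ is a direct summand of $H(X)$ by Proposition \ref{psplit}. Proposition \ref{pfew} with $c=1$ and with $c=2$ gives $b_0(H)\leq2$ and $b_1(H)-b_0(H)\leq2$. Since $\C=2$, we have $b_0(H)=2$. By the proof of Lemma \ref{len}, $H$ is resolved by a Buchsbaum--Rim complex with ranks $2,4,4,2$, and $H(F^*)$ needs two generators.

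Form $U$, $X^-$, and $W$ with $c=1$. Then $U=F_2$, and $U/\partial W$ equals its two-generated summand $H$. Hence $\rho(X^-)=\rank\partial W=2$, while $\rho(X^-/F_2)=0$. So Proposition \ref{psplit}(i) applies to $(F/X^-)^*\subseteq F^*$, whose cycles have rank $3$ by \eqref{count}. Proposition \ref{pfew} with $c=0$ shows that $H(F^*)$ is cyclic, a contradiction.
\end{proof}

\section{Examples and Problems}\label{s4}

The Koszul complex on the variables shows that Theorem \ref{t2} is sharp for $2\leq r\leq4$ and $\R=\C=1$. For $r=3$ it is sharp whenever $\R=\C$.

\begin{example}
Take the $b\times(b+2)$ matrix whose rows are the shifts of $(x_1,x_2,x_3,0,\dots,0)$. It has rank $b$ away from the origin. Its Buchsbaum--Rim complex has ranks $b,b+2,b+2,b$ and differentials of degrees $1,b,1$. This gives an admissible matrix of type $(b,b)$ and size $4b+4$. For $b=2$ compare \cite{Senturk}.
\end{example}

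To obtain all sizes, we glue two Koszul complexes by maps in both directions. We reverse the signs of all degrees, so that the variables and the differentials have degree $1$. Tensor products of operators are taken without a sign rule.

\begin{construction}\label{con}
Let $r\in\{3,4\}$. If $r=3$, read $x_4$ as $x_2$. Let $X$ have the basis $a_0,\dots,a_3$ in degree $0$ and $b_0,\dots,b_3$ in degree $1$, with $\partial_Xa_0=\partial_Xb_0=0$ and
\begin{align*}
\partial_Xa_1&=x_1a_0, & \partial_Xa_2&=x_2a_0, & \partial_Xa_3&=x_1a_2-x_2a_1,\\
\partial_Xb_1&=x_3b_0, & \partial_Xb_2&=x_4b_0, & \partial_Xb_3&=x_3b_2-x_4b_1.
\end{align*}
Put $h_1=x_1^3+x_3^3$ and $h_2=x_2^5+x_4^5$, and let $i$ run from $1$ to $r-2$. Let $Y$ be the Koszul complex on the $h_i$, with generators $\varepsilon_i$ of degree $2^i$. We use the following operators on $Y$:
\begin{itemize}
\item $\sigma$ is $(-1)^l$ on the $l$th exterior power.
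\item $c_1=1$ and $c_2=\iota\sigma$, where $\iota$ is the contraction dual to $\varepsilon_1$.
\item $u_i(y)=\varepsilon_i\wedge c_i(y)$.
\end{itemize}
Then $c_i$ commutes with $\partial_Y$, and $\partial_Yu_i+u_i\partial_Y=h_ic_i$. Next we define operators on $X$, each of which vanishes on the basis elements not shown:
\begin{gather*}
\theta(a_3)=b_0,\qquad \tau(b_3)=a_0,\qquad s_i(b_3)=x_i^{2^i}a_i,\\
t_1(b_2)=x_3^2a_0,\qquad t_2(b_1)=-x_4^4a_0 .
\end{gather*}
Any product of two of these operators is zero. Their products with $\partial_X$ vanish too, except for $\partial_Xs_i$ and $t_i\partial_X$, which satisfy $\partial_Xs_i+t_i\partial_X=h_i\tau$. On $X\otimes_SY$ put
\begin{gather*}
D_0=\partial_X\otimes\sigma+1\otimes\partial_Y,\qquad T_0=\theta\otimes\sigma,\\
T_i=\tau\otimes u_i-s_i\otimes\sigma c_i-t_i\otimes c_i\sigma .
\end{gather*}
All of these have degree $1$. We have $D_0^2=0$, $D_0T_0+T_0D_0=0$, and
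\[
D_0T_i+T_iD_0=(h_i\tau-\partial_Xs_i-t_i\partial_X)\otimes c_i=0 .
\]
Hence for every choice of $\lambda_0,\dots,\lambda_{r-2}\in\{0,1\}$, the operator
\[
D=D_0+\lambda_0T_0+\dots+\lambda_{r-2}T_{r-2}
\]
makes $X\otimes_SY$ a free $DG$-module of rank $2^{r+1}$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{t3}]
The condition is necessary by Theorem \ref{t2}. For $r\leq2$, examples of every even size $N\geq2^r$ are given in \cite[Section 4]{SU}. Let $r\in\{3,4\}$ and take $D$ as in Construction \ref{con}.

With the differential $D_0$, the module $X\otimes_SY$ is the sum of the Koszul complexes on the regular sequences $x_1,x_2,h_1,\dots,h_{r-2}$ and $x_3,x_4,h_1,\dots,h_{r-2}$. Give their $l$th terms the weights $2l$ and $2l+1$ respectively. Then $D_0$ lowers the weight by $2$, and $D-D_0$ lowers it by at least $3$. The homology of $D_0$ lies in weights $0$ and $1$, so the spectral sequence of this filtration has no further differentials. Hence the homology of $D$ is nonzero and finite dimensional.

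At the origin, $D$ equals $\lambda_0\theta\otimes\sigma+\tau\otimes\sum_i\lambda_iu_i$. If $r=3$, this has rank $2\lambda_0+\lambda_1$. If $r=4$, then $u_1$ sends $1\mapsto\varepsilon_1$ and $\varepsilon_2\mapsto\varepsilon_1\wedge\varepsilon_2$, while $u_2$ sends $\varepsilon_1\mapsto-\varepsilon_2$, and both vanish on the other basis elements. So the rank is $4\lambda_0+2\lambda_1+\lambda_2$. In either case the rank takes every value from $0$ to $2^{r-1}-1$. Cancelling the unit entries, we obtain admissible matrices with $m=1$ of every even size from $2^r+2$ to $2^{r+1}$. The Koszul complex on the variables has size $2^r$, and direct sums with copies of it give the remaining sizes.
\end{proof}

For $r\geq5$ our bounds are only linear in $r$, and we have not been able to prove the exponential inequality of Theorem \ref{t2} beyond $r=4$. By \cite{IW} it cannot hold for all $r$ unless the characteristic is $2$. In that characteristic, its case $\R=\C=1$ follows from \cite{V}.

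\begin{question}
In characteristic $2$, does every admissible matrix of type $(\R,\C)$ in $r\geq2$ variables satisfy $N\geq2(\R+\C)+2^r-4$?
\end{question}

Construction \ref{con} needs each $h_i$ to lie in $(x_1,x_2,x_3,x_4)$, so it stops at $r=4$.

\begin{question}
Does every even size $N\geq2^r$ occur when $r\geq5$? In particular, is there an admissible matrix with $r=5$ and $N=34$ in characteristic $2$?
\end{question}

\end{document}
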